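\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,float}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dist}{\operatorname{dist}}
\allowdisplaybreaks

\begin{document}
\title{Large Deviation Analysis for the Classical Simulation of Quantum Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the exact classical simulation, with unlimited shared randomness, of an arbitrary measurement on an arbitrary $d$-dimensional quantum state. For $d\geq4$ it was recently shown that no bounded number of bits suffices, and that the message length can nevertheless have an exponentially decaying tail. The optimal rate of decay was left open. We determine it for every $d\geq4$. If the message length is fixed by the shared randomness, the probability of sending more than $t$ bits decays at best as $2^{-t/(d-2)}$. If the length may depend on the input, the optimal decay improves to $2^{-t/(d-3)+o(t)}$, and two-way communication gives no further gain in the exponent. We also show that a $d$-level system has a hidden-variable model of finite order-$\alpha$ R\'enyi capacity if and only if $\alpha<\frac{d-2}{d-3}$. The same two exponents govern the simulation of every pure entangled state of Schmidt rank $d$.
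\end{abstract}

\section{Introduction}

Two classical bits can replace a qubit~\cite{TB,RTQ}. More precisely, let Alice be given the description of a qubit state $\psi$, let Bob be given that of a measurement $\{M_b\}_b$, and let them share unlimited randomness. Then a two-bit message from Alice enables Bob to output $b$ with probability exactly
\[
\langle\psi|M_b|\psi\rangle .
\]
In this sense the prepare-and-measure statistics of a two-level system have a bounded classical cost.

The question of such costs, for transmitted and for entangled systems, has been studied for more than two decades; see e.g.~\cite{BCT,Steiner,CGM,MBCC,Montina}. The work~\cite{BCT} showed that the cost grows at least linearly with the dimension $d$. An exact two-way protocol with finite expected cost was found in~\cite{MBCC}. In~\cite{Montina}, the one-way cost was related to the capacity of the channel that maps a quantum state to a hidden variable. Whether a bounded number of bits suffices beyond qubits was decided only recently, by de Gois, Santos and Vieira~\cite{GSV}: it does for $d=3$, and it does not for $d\geq4$. Castellano, Sekatski and Brunner~\cite{CSB} then considered one-way protocols in which the shared randomness selects the size $l$ of the message alphabet. They constructed an exact protocol with
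\[
\Pr[\log l\geq t]\leq C\,2^{-t/(2d-2)},
\]
and they proved that every exact protocol has $\E[l]=\infty$ when $d\geq4$. The best exponent of decay therefore lies between $\frac1{2d-2}$ and $1$. They left its value open.

In this paper we find this exponent. Our starting point is the large deviation analysis of the reverse Shannon theorem by Li, Li and Yu~\cite{LLY}. That analysis rests on the idea that a communication constraint amounts to pointwise domination by a multiple of a reference distribution. A short message forces such a domination, and rejection sampling realizes any dominated part of the target at essentially the corresponding cost. Exponents are thereby expressed through R\'enyi capacities. In~\cite{LLY} the channel is given and has finite alphabets. In our problem it is a hidden-variable model that we are free to choose, and its R\'enyi capacity necessarily diverges at some order. We locate that order. Our results, for $d\geq4$, are the following.
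\begin{enumerate}
\item A hidden-variable model with finite R\'enyi capacity of order $\alpha$ exists exactly when $\alpha<\frac{d-2}{d-3}$.
\item In the setting of~\cite{CSB}, the optimal exponent is $\frac1{d-2}$. This improves both of the bounds obtained there.
\item When the message length may depend on the input, the optimal exponent is $\frac1{d-3}$. It is attained with one-way communication, by rejection sampling, and the converse holds for all interactive protocols.
\end{enumerate}

Several ingredients come from earlier work. The hard instances in our converse, namely pure states and binary projective measurements with a rank-one effect, are those of~\cite{GSV}. Spectral decay of Radon transforms was brought into communication lower bounds by Klartag and Regev~\cite{KR}. A randomly chosen resolution is the basis of the protocol in~\cite{CSB}. We combine it with dithered quantization~\cite{Ziv} and with a one-sided hashing test in the manner of~\cite{Bloom}. Rejection sampling of a sub-distribution, with a prescribed probability of aborting, is taken from~\cite{HJMR,LLY}.

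The paper is organized as follows. Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:main} defines the problem and states the results. Section~\ref{sec:ob} derives the exponent in the setting of~\cite{CSB}, and Section~\ref{sec:gen} derives it for general protocols. Section~\ref{sec:concl} lists what remains open. The appendices contain the remaining proofs.

\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Basic Notation}

We write $m:=d-1$. The set of pure states on $\mathbb{C}^d$ is the projective space $\PP:=\mathbb{CP}^m$, and $\mu$ is its unitarily invariant probability measure. Norms $\|f\|_p$ and inner products $\langle f,g\rangle$ of functions on $\PP$ refer to $\mu$. A measurement is a POVM $\mathsf{M}=\{M_b\}_b$ with finitely many outcomes. We denote by $\mathsf{M}_\phi$ the binary measurement $\{|\phi\rangle\langle\phi|,\,I-|\phi\rangle\langle\phi|\}$.

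The letter $C$ stands for a positive constant that depends only on $d$ and may change from line to line. Logarithms are to base $2$, and $[n]:=\{1,\dots,n\}$. All measurable spaces are standard Borel, and all encoders and decoders are jointly measurable in their arguments.

\subsection{R\'enyi Divergence and R\'enyi Capacity}

Let $P$ have density $\rho$ with respect to a probability measure $Q$. For $\alpha\in(1,\infty)$, the R\'enyi divergence is
\[
D_\alpha(P\|Q):=\frac1{\alpha-1}\log\int\rho^\alpha\,dQ ,
\]
and it is infinite if no density exists. It is extended to $\alpha\in(0,\infty]$ in the usual way, and is nondecreasing in $\alpha$. The order-$\alpha$ R\'enyi capacity~\cite{Csiszar} of a channel $\psi\mapsto P_\psi$ is
\[
I_\alpha:=\inf_Q\sup_\psi D_\alpha(P_\psi\|Q).
\]

\subsection{Averaging Operators on Projective Space}

For $u\in[0,1]$, let $\mu_u$ be the unitarily invariant distribution on pairs $(\psi,\phi)$ with $|\langle\phi|\psi\rangle|^2=u$. Both of its marginals equal $\mu$. Define the positivity-preserving operator $A_u$ by
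\[
\langle A_uf,g\rangle=\int f(\psi)g(\phi)\,d\mu_u(\psi,\phi).
\]
We use the following classical facts~\cite{Helgason,Grinberg}. There is an orthogonal decomposition $L^2(\PP)=\bigoplus_{j\geq0}\mathcal{H}_j$, with projections $\Pi_j$. The suitably normalized Laplace--Beltrami operator $\Delta$ acts on $\mathcal{H}_j$ as $-\sigma_j$, where $\sigma_j:=j(j+m)$. The operator $A_u$ acts on $\mathcal{H}_j$ as multiplication by the normalized Jacobi polynomial
\begin{equation}\label{eq:eig}
\frac{P_j^{(m-1,0)}(2u-1)}{P_j^{(m-1,0)}(1)}=(-1)^j\binom{j+m-1}{j}^{-1}y_j(u),
\qquad y_j(u):={}_2F_1(-j,j+m;1;u).
\end{equation}
The polynomial $y_j$ satisfies $y_j(0)=1$ and the hypergeometric equation
\begin{equation}\label{eq:ode}
\big(u(1-u)^my_j'\big)'+\sigma_j(1-u)^{m-1}y_j=0 .
\end{equation}
Two auxiliary facts, on $y_j$ and on Sobolev functions, are given in Appendix~\ref{app:misc}.

\section{Problem Statement and Main Results}\label{sec:main}

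\subsection{Classical Simulation}

Alice receives $\psi\in\PP$ and Bob receives a measurement $\mathsf{M}$. They share a random variable $\omega$ that is independent of the inputs, and each may use private randomness. They exchange bits, and then Bob outputs $b$. Who speaks next, and whether the protocol has ended, is determined by $\omega$ and the bits sent so far. The protocol must end almost surely. Thus, for each $\omega$, the complete transcripts $\tau$ form a prefix-free set. We write $L:=|\tau|$ for the number of bits sent. The protocol is \emph{exact} if
\begin{equation}\label{eq:born}
\Pr[b\mid\psi,\mathsf{M}]=\langle\psi|M_b|\psi\rangle\qquad\text{for all }\psi,\mathsf{M},b .
\end{equation}
Mixed states need no separate treatment, since Alice can sample a pure component. The \emph{reliability function} of the simulation problem is
\[
E_{\rm rf}(d):=\sup\ \liminf_{t\to\infty}\frac{-1}{t}\log\sup_{\psi,\mathsf{M}}\Pr[L>t\mid\psi,\mathsf{M}],
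\]
where the outer supremum is over all exact protocols.

We call a protocol \emph{oblivious} if it consists of one message from Alice to Bob, taken from an alphabet $[l_\omega]$ whose finite size depends only on $\omega$. This is the model of~\cite[Definition 1]{CSB}, because private randomness can be included in $\omega$. Its reliability function is
\[
E_{\rm ob}(d):=\sup\ \liminf_{t\to\infty}\frac{-1}{t}\log\Pr[\log l_\omega>t],
\]
where the supremum is over all exact oblivious protocols.

Finally, a \emph{hidden-variable model} consists of a channel $\psi\mapsto P_\psi$ with output $\lambda$, together with response probabilities $r(b|\mathsf{M},\lambda)$, such that
\[
\int r(b|\mathsf{M},\lambda)\,dP_\psi(\lambda)=\langle\psi|M_b|\psi\rangle\qquad\text{for all }\psi,\mathsf{M},b .
\]
The R\'enyi capacity of the model is that of its channel.

\subsection{Main Results}

Our first result identifies the R\'enyi order at which every classical description of a $d$-level system becomes infinitely expensive.

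\begin{theorem}\label{thm:renyi}
Let $d\geq4$ and $\alpha\in(0,\infty]$. A hidden-variable model with $I_\alpha<\infty$ exists if and only if
\[
\alpha<\frac{d-2}{d-3}.
\]
\end{theorem}

Theorem~\ref{thm:renyi} is proved in Appendix~\ref{app:renyi}, with the tools developed for the next two theorems. These determine the two reliability functions.

\begin{theorem}\label{thm:ob}
For $d\geq4$,
\[
E_{\rm ob}(d)=\frac1{d-2}.
\]
More precisely, some exact oblivious protocol satisfies $\Pr[\log l_\omega>t]\leq C\,2^{-t/(d-2)}$ for all $t\geq0$, and every exact oblivious protocol satisfies $\E\big[l_\omega^{1/(d-2)}\big]=\infty$.
\end{theorem}

\begin{theorem}\label{thm:gen}
For $d\geq4$,
\[
E_{\rm rf}(d)=\frac1{d-3}.
\]
More precisely, some exact one-way protocol satisfies $\Pr[L>t\mid\psi,\mathsf{M}]\leq C(t+1)^2\,2^{-t/(d-3)}$ for all inputs and all $t\geq0$. Every exact protocol, with any number of rounds, satisfies
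\[
\sup_{\psi,\phi}\E\big[2^{L/(d-3)}\mid\psi,\mathsf{M}_\phi\big]=\infty .
\]
\end{theorem}

For $d=4$, for example, the known range $\frac16\leq E_{\rm ob}\leq1$ is replaced by $E_{\rm ob}=\frac12$, while $E_{\rm rf}=1$ and the critical R\'enyi order is $2$. In every dimension $d\geq4$, letting the length depend on the input strictly improves the exponent.

We note two consequences, both proved in Appendix~\ref{app:cor}. In the Bell scenario, each party receives a measurement, and together they must sample from the joint distribution of outcomes on a fixed bipartite state.

\begin{corollary}\label{cor:bell}
For the exact simulation of all local measurements on a pure state of Schmidt rank $d\geq4$, the reliability function is $\frac1{d-2}$ for oblivious protocols and $\frac1{d-3}$ for general protocols.
\end{corollary}

The second consequence concerns approximate simulation with bounded length. Call a protocol \emph{zero-preserving} if outcomes of quantum probability zero occur with probability zero. Let $c(d,\epsilon)$ be the least worst-case number of bits used by a zero-preserving protocol whose total variation error is at most $\epsilon$ on every input.

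\begin{corollary}\label{cor:approx}
For $d\geq4$ and $0<\epsilon\leq\frac1{4d}$,
\[
(d-4)\log\frac1\epsilon-C\ \leq\ c(d,\epsilon)\ \leq\ (d-3)\log\frac1\epsilon+C .
\]
\end{corollary}

Truncating the protocol of~\cite{CSB} gives the coefficient $2d-2$ in the upper bound. Unlike the three theorems, Corollary~\ref{cor:approx} leaves a gap.

\section{Reliability Function of Oblivious Protocols}\label{sec:ob}

We prove Theorem~\ref{thm:ob} in this section. Section~\ref{sec:ob-ach} constructs the protocol, and Section~\ref{sec:ob-conv} shows that its exponent cannot be improved.

\subsection{Achievability Bound}\label{sec:ob-ach}

The difficulty of exact simulation lies in outcomes of small probability. In local coordinates, such a probability is proportional to the squared distance from Alice's point to a complex hyperplane known to Bob. Describing the point to resolution $\theta$ takes about $\theta^{-2m}$ symbols. However, Bob needs only a certificate that the point is not close to his hyperplane. A hash with about $\theta^{-(2m-2)}$ values provides one. Moreover, resolutions finer than $\theta$ are needed only with probability of order $\theta^2$.

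\subsubsection{Estimating the Distance to a Hyperplane}

\begin{lemma}\label{lem:hyper}
Let $0<\theta_0\leq\frac1{2\sqrt m}$. Suppose that Alice holds $z\in\mathbb{C}^m$ with $|z|\leq\frac12$, and that Bob holds an affine complex hyperplane $H\subset\mathbb{C}^m$ with $r:=\dist(z,H)\leq\theta_0$. There is a procedure with the following properties.
\begin{enumerate}
\item The shared randomness includes a number $\theta\in(0,\theta_0]$ with density $2\theta/\theta_0^2$.
\item Alice sends one of $n(\theta):=\lceil A\theta^{2-2m}\rceil$ symbols, where $A\geq2$ depends only on $m$.
\item Bob computes a number $X\in[0,18m\theta_0^2]$ with $\E X=r^2$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Besides $\theta$, the parties share a Haar random unitary $U$ on $\mathbb{C}^m$ and a uniform point $D$ of the unit cube in $\mathbb{C}^m=\mathbb{R}^{2m}$, all independent. These define the grid
\[
\Gamma:=\theta\,U(\mathbb{Z}[i]^m+D).
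\]
They also share independent uniform colors in $[n(\theta)]$, one for each grid point. Alice rounds $z$ to the nearest grid point $\hat z$ and sends the color of $\hat z$.

Because of the shift $D$, we have $\hat z=z+\theta\xi$, where $\xi$ is independent of $\theta$ and is distributed as a uniform point of $[-\frac12,\frac12]^{2m}$ rotated by $U$. In particular, the law of $\xi$ is unitarily invariant, $|\xi|\leq\sqrt m$, and $|\hat z|\leq1$.

Bob forms the set
\[
B:=\{\gamma\in\Gamma:\ |\gamma|\leq1,\ \dist(\gamma,H)\leq2\sqrt m\,\theta\}.
\]
The grid cubes centered at the points of $B$ have disjoint interiors and volume $\theta^{2m}$ each. They lie in $\{y:|y|\leq2,\ \dist(y,H)\leq3\sqrt m\,\theta\}$, which has volume at most $C\theta^2$ because $H$ has real codimension two. We can therefore choose $A$ so that $|B|\leq n(\theta)/2$ always holds. Then
\[
q:=\big(1-1/n(\theta)\big)^{|B|}\geq\tfrac12 .
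\]
Let $\xi_1$ be the first complex coordinate of $\xi$, and define
\[
F(s):=\Pr\big[|s+\xi_1|>2\sqrt m\big],\qquad c_0:=\int_0^\infty2s\,F(1/s)\,ds .
\]
We have $F(s)=0$ for $0\leq s\leq\sqrt m$, and $F(s)=1$ for $s>3\sqrt m$. Hence $\frac1{9m}\leq c_0\leq\frac1m$. Bob sets
\[
X:=\frac{\theta_0^2}{c_0\,q}\cdot\mathbf{1}\{\text{no point of $B$ has the received color}\},
\]
so that $0\leq X\leq18m\theta_0^2$.

Condition on $(\theta,U,D)$. If $\hat z\in B$, then $X=0$. Otherwise the colors of $B$ are independent of the color of $\hat z$, and $X$ has mean $\theta_0^2/c_0$. By unitary invariance, given $\theta$, the distance $\dist(\hat z,H)$ has the law of $|r+\theta\xi_1|$. Consequently,
\[
\E X=\frac1{c_0}\int_0^{\theta_0}2\theta\,F(r/\theta)\,d\theta
=\frac1{c_0}\int_0^{\infty}2\theta\,F(r/\theta)\,d\theta=r^2 .
\]
The second equality holds because $F(r/\theta)=0$ for $\theta\geq\theta_0\geq r$. The third follows by substituting $\theta=rs$, and is trivial for $r=0$.
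\end{IEEEproof}

\subsubsection{Estimating a Transition Probability}

Set
\[
\delta:=\frac1{162\,d^5},\qquad\theta_0:=3\sqrt{d\delta}\leq\frac1{4d^2}.
\]
By compactness, there is a finite set $\mathcal{N}$ of unit vectors such that every state $\psi$ is proportional to $\psi_0+z$ for some $\psi_0\in\mathcal{N}$ and some $z\perp\psi_0$ with $|z|\leq\delta$. We fix one such choice for each $\psi$, and identify $\psi_0^\perp$ with $\mathbb{C}^m$.

\begin{lemma}\label{lem:est}
Alice can send a message that contains $\psi_0$ and takes at most $C\theta^{2-2m}$ values, with $\theta$ as in Lemma~\ref{lem:hyper}, such that the following holds. For every unit vector $\phi$, Bob can compute from this message and the shared randomness a number $Y_\phi$ with
\begin{equation}\label{eq:est}
\E Y_\phi=|\langle\phi|\psi\rangle|^2,\qquad0\leq Y_\phi\leq|\langle\phi|\psi_0\rangle|^2+d^{-3}.
\end{equation}
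\end{lemma}

\begin{IEEEproof}
Let $T_1,\dots,T_{d^2}$ be a Hilbert--Schmidt orthonormal basis of the Hermitian matrices, and write
\[
|\psi\rangle\langle\psi|-|\psi_0\rangle\langle\psi_0|=\sum_kt_kT_k .
\]
The left side has Hilbert--Schmidt norm at most $\sqrt2\,\delta$, so $|t_k|\leq2\delta$. Alice sends four items, sampled independently:
\begin{itemize}
\item the vector $\psi_0$;
\item signs $s_k\in\{\pm1\}$ with $\E s_k=t_k/(2\delta)$;
\item a bit $\beta$ with $\E\beta=1/(1+|z|^2)$;
\item the symbol of Lemma~\ref{lem:hyper} for the point $z$.
\end{itemize}
The first three items take a bounded number of values. Bob computes $a:=|\langle\phi|\psi_0\rangle|^2$ and distinguishes two cases.

\emph{Case 1:} $a\geq2d\delta$. He sets
\[
Y_\phi:=a+2\delta\sum_ks_k\langle\phi|T_k|\phi\rangle .
\]
This has the required mean. Since $\sum_k\langle\phi|T_k|\phi\rangle^2=1$, the Cauchy--Schwarz inequality gives $|Y_\phi-a|\leq2d\delta$. Both bounds in Eq.~\eqref{eq:est} follow.

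\emph{Case 2:} $a<2d\delta$. Let $v$ be the component of $\phi$ orthogonal to $\psi_0$, so that $|v|^2=1-a\geq\frac12$. Let
\[
H:=\{y\in\psi_0^\perp:\ \langle\phi|\psi_0\rangle+\langle v|y\rangle=0\}.
\]
Then
\[
|\langle\phi|\psi\rangle|^2=\frac{|v|^2\dist(z,H)^2}{1+|z|^2},\qquad
\dist(z,H)\leq\sqrt{2a}+\delta\leq\theta_0 .
\]
Bob applies Lemma~\ref{lem:hyper} to $H$ and sets $Y_\phi:=|v|^2\beta X$. The mean is correct, and $0\leq Y_\phi\leq18m\theta_0^2\leq162\,d^2\delta=d^{-3}$.
\end{IEEEproof}

\subsubsection{Simulation Scheme}\label{sec:scheme}

Bob first simplifies his measurement. By the spectral theorem, he may refine it into effects $M_b=e_b|\phi_b\rangle\langle\phi_b|$ with unit vectors $\phi_b$, and merge the outcomes afterwards. For fixed $\phi_b$, the weights $e_b\geq0$ with $\sum_be_b|\phi_b\rangle\langle\phi_b|=I$ form a polytope, and each vertex of it has at most $d^2$ nonzero coordinates. Sampling a vertex privately, Bob may thus assume that there are at most $d^2$ outcomes. Note that $\sum_be_b=d$. The scheme is as follows.
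\begin{enumerate}
\item Alice sends the message of Lemma~\ref{lem:est}.
\item Bob picks an outcome $b_0$ with $\langle\psi_0|M_{b_0}|\psi_0\rangle\geq d^{-2}$.
\item He outputs each $b\neq b_0$ with probability $e_bY_{\phi_b}$, and outputs $b_0$ otherwise.
\end{enumerate}
The last step is well defined, because Eq.~\eqref{eq:est} gives $Y_{\phi_b}\geq0$ and
\[
\sum_{b\neq b_0}e_bY_{\phi_b}\leq1-d^{-2}+d\cdot d^{-3}=1 .
\]
By Eq.~\eqref{eq:est}, each $b\neq b_0$ occurs with probability $\langle\psi|M_b|\psi\rangle$. The same then holds for $b_0$, so the scheme is exact. It is oblivious with $l_\omega\leq C\theta^{2-2m}$, and $\Pr[\theta\leq s]\leq(s/\theta_0)^2$. Hence
\[
\Pr[\log l_\omega>t]\leq C\,2^{-t/(m-1)}=C\,2^{-t/(d-2)} .
\]
This is the achievability part of Theorem~\ref{thm:ob}.

\subsection{Converse Bound}\label{sec:ob-conv}

All of our converse bounds rest on the next proposition. It says that a nonnegative product function which vanishes on orthogonal pairs must be very small, on average, on nearly orthogonal pairs. The proof is in Appendix~\ref{app:prop}.

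\begin{proposition}\label{prop:key}
Let $m\geq3$, and let $f,g\in L^2(\PP)$ be nonnegative with $\langle A_0f,g\rangle=0$. Then
\begin{equation}\label{eq:key}
\langle A_uf,g\rangle\leq C\,u^{(m-1)/2}\|f\|_2\|g\|_2\qquad\text{for }0\leq u\leq\tfrac1{2m}.
\end{equation}
Moreover, $\langle A_uf,g\rangle=o(u^{(m-1)/2})$ as $u\to0$.
\end{proposition}

Consider any protocol, possibly interactive, on the inputs $(\psi,\mathsf{M}_\phi)$. Let $\mathcal{A}$ be the event that Bob outputs the outcome belonging to $|\phi\rangle\langle\phi|$. For the sake of Corollary~\ref{cor:bell}, we also allow $\mathcal{A}$ to require that Alice locally accepts at the end. Define
\begin{itemize}
\item $G_{\omega,\tau}(u)$, the probability given $\omega$ that the transcript is $\tau$ and $\mathcal{A}$ occurs, when $(\psi,\phi)\sim\mu_u$;
\item $p_{\omega,\tau}$, the probability given $\omega$ that the transcript is $\tau$, when $(\psi,\phi)\sim\mu\times\mu$.
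\end{itemize}

\begin{lemma}\label{lem:rect}
Let $m\geq3$, and suppose that $\mathcal{A}$ has probability zero whenever $\psi\perp\phi$. Then, for almost every $\omega$ and every $\tau$,
\[
G_{\omega,\tau}(u)\leq C\,u^{(m-1)/2}\sqrt{p_{\omega,\tau}}\quad\text{for }0\leq u\leq\tfrac1{2m},
\qquad\text{and}\qquad\lim_{u\to0}\frac{G_{\omega,\tau}(u)}{u}=0 .
\]
\end{lemma}

\begin{IEEEproof}
Given $\omega$ and the inputs, the probability of $\tau$ and $\mathcal{A}$ is a product $f(\psi)g(\phi)$. Here $f$ collects the probabilities of Alice's moves and $g$ those of Bob's, so that $0\leq f,g\leq1$. Thus $G_{\omega,\tau}(u)=\langle A_uf,g\rangle$, and
\[
\|f\|_2^2\|g\|_2^2\leq\|f\|_1\|g\|_1\leq p_{\omega,\tau}.
\]
The hypothesis gives $\E_\omega\sum_\tau G_{\omega,\tau}(0)=0$. Hence $\langle A_0f,g\rangle=0$ for almost every $\omega$ and every $\tau$. Both claims now follow from Proposition~\ref{prop:key}, since $(m-1)/2\geq1$.
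\end{IEEEproof}

The bound $f,g\leq1$ plays the role of the domination lemma of~\cite{LLY}. In the two converse theorems we assume only that, for some constant $\kappa>0$,
\begin{equation}\label{eq:kappa}
\Pr[\mathcal{A}\mid\psi,\phi]=\kappa\,|\langle\phi|\psi\rangle|^2\qquad\text{for all }\psi,\phi .
\end{equation}
An exact protocol satisfies this with $\kappa=1$. Averaging over $\mu_u$ gives
\begin{equation}\label{eq:sum}
\kappa u=\E_\omega\sum_\tau G_{\omega,\tau}(u).
\end{equation}

\begin{theorem}\label{thm:ob-conv}
Let $d\geq4$. Every oblivious protocol satisfying Eq.~\eqref{eq:kappa} has $\E\big[l_\omega^{1/(d-2)}\big]=\infty$.
\end{theorem}

\begin{IEEEproof}
Let $G_\omega:=\sum_\tau G_{\omega,\tau}$, a sum of at most $l_\omega$ terms. It is a probability, so $G_\omega\leq1$. Since $\sum_\tau p_{\omega,\tau}=1$, we have $\sum_\tau\sqrt{p_{\omega,\tau}}\leq\sqrt{l_\omega}$. We also have $\min\{1,x\}\leq x^{2/(m-1)}$ for $x\geq0$, because $m\geq3$. Lemma~\ref{lem:rect} therefore yields, for $u\leq\frac1{2m}$,
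\[
G_\omega(u)\leq\min\big\{1,\ Cu^{(m-1)/2}\sqrt{l_\omega}\big\}\leq C\,u\,l_\omega^{1/(m-1)} .
\]
The same lemma gives $G_\omega(u)/u\to0$ for almost every $\omega$. If $l_\omega^{1/(m-1)}$ were integrable, dominated convergence would give $\E_\omega G_\omega(u)/u\to0$. This contradicts Eq.~\eqref{eq:sum}.
\end{IEEEproof}

A tail exponent larger than $\frac1{d-2}$ would make this moment finite. The proof of Theorem~\ref{thm:ob} is therefore complete.

\section{Reliability Function of General Protocols}\label{sec:gen}

We now prove Theorem~\ref{thm:gen}. Section~\ref{sec:gen-ach} compresses the oblivious scheme by rejection sampling. Section~\ref{sec:gen-conv} gives the matching converse.

\subsection{Achievability Bound}\label{sec:gen-ach}

Divide the scheme of Section~\ref{sec:scheme} into layers. Layer $k\geq0$ is the event $2^{-k-1}<\theta/\theta_0\leq2^{-k}$, which has probability
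\[
w_k:=\tfrac34\,4^{-k}.
\]
Within layer $k$, pad the message alphabets to a common size $l_k\leq C\,4^{k(m-1)}$. Let $\mathcal{E}(x|\psi,\omega)$ be the probability that Alice sends the message $x$. Let $P^{(k)}_\psi$ be the law of $(\omega,x)$ conditioned on layer $k$. Let $Q_k$ be the law under which $\omega$ is conditioned on layer $k$ and $x$ is independent and uniform on $[l_k]$. Then
\begin{equation}\label{eq:dom}
\frac{dP^{(k)}_\psi}{dQ_k}(\omega,x)=l_k\,\mathcal{E}(x|\psi,\omega)\leq l_k .
\end{equation}
The part of the target that lies in layer $k$ is the sub-distribution $w_kP^{(k)}_\psi$, and it is dominated by $w_kl_kQ_k$. Following~\cite{LLY}, we realize it with about $w_kl_k$ samples from $Q_k$, instead of a message with $l_k$ values.

\subsubsection{Rejection Sampling Procedure}

For $k\geq0$ let $W_k:=\sum_{j\leq k}w_j$. For $k\geq1$ let
\[
a_k:=w_k/W_k,\qquad N_k:=\lceil2w_kl_k\rceil\leq C\,4^{k(m-2)} .
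\]
Since $w_k\leq\frac14$ for $k\geq1$, and $W_k\geq\frac34$, we have
\[
1-(1-1/l_k)^{N_k}\geq1-e^{-2w_k}\geq\frac{2w_k}{1+2w_k}\geq\frac43w_k\geq a_k .
\]
Hence there is $\eta_k\in(0,1]$ with
\begin{equation}\label{eq:eta}
1-(1-\eta_k/l_k)^{N_k}=a_k .
\end{equation}

\begin{algorithm}[H]
\textbf{Shared randomness:} A sample $\omega_0$ conditioned on layer $0$, and samples $(\omega_{k,i},x_{k,i})\sim Q_k$ for $k\geq1$ and $i\in[N_k]$, all independent.

\textbf{Procedure:}
\begin{enumerate}
\item Alice marks each index $(k,i)$ independently with probability $\eta_k\,\mathcal{E}(x_{k,i}|\psi,\omega_{k,i})$.
\item If some index is marked, let $K$ be the largest layer containing a marked index, and let $i$ be the first marked index in that layer. Alice sends $(K,i)$, and the selected pair is $(\omega_{K,i},x_{K,i})$.
\item If no index is marked, let $K:=0$. Alice samples $x\sim\mathcal{E}(\cdot|\psi,\omega_0)$ and sends $(0,x)$. The selected pair is $(\omega_0,x)$.
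\end{enumerate}
\caption{Layered rejection sampling for the input $\psi$.}\label{alg}
\end{algorithm}

By Eq.~\eqref{eq:dom}, each index in layer $k$ is marked with probability $\eta_k/l_k$, and a marked sample has law $P^{(k)}_\psi$. By Eq.~\eqref{eq:eta}, layer $k$ contains a mark with probability $a_k$, independently of the other layers. As $\sum_ka_k<\infty$, the index $K$ is almost surely finite. Using $1-a_j=W_{j-1}/W_j$ and $W_j\to1$, we obtain
\[
\Pr[K=k]=a_k\prod_{j>k}(1-a_j)=a_kW_k=w_k\quad(k\geq1),\qquad\Pr[K=0]=W_0=w_0 .
\]
Given $K=k$, the selected pair has law $P^{(k)}_\psi$. Its unconditional law is therefore $\sum_kw_kP^{(k)}_\psi$, which is exactly the law of $(\omega,x)$ in the oblivious scheme.

\subsubsection{Simulation Scheme}

Alice runs Algorithm~\ref{alg}. Bob recovers the selected pair and applies to it the decoder of Section~\ref{sec:scheme}. The resulting protocol is exact.

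Alice encodes $K$ by a prefix-free code of length at most $2\log(K+1)+1$, and the second component by a fixed-length code that depends on $K$. Hence
\begin{equation}\label{eq:len}
L\leq2(m-2)K+2\log(K+1)+C,\qquad\Pr[K\geq k]=4^{-k}.
\end{equation}
If $L>t$ and $K\leq t$, then $2K>\big(t-2\log(t+1)-C\big)/(m-2)$. For every input it follows that
\[
\Pr[L>t]\leq4^{-t}+C(t+1)^{2/(m-2)}\,2^{-t/(m-2)}\leq C(t+1)^2\,2^{-t/(d-3)} .
\]
This is the achievability part of Theorem~\ref{thm:gen}.

\begin{remark}
Only communication is counted here. The encoder of Algorithm~\ref{alg} is a measurable function of infinitely many samples, and we make no claim about its running time.
\end{remark}

\subsection{Converse Bound}\label{sec:gen-conv}

\begin{theorem}\label{thm:gen-conv}
Let $d\geq4$. Every protocol satisfying Eq.~\eqref{eq:kappa}, with any number of rounds, has
\[
\sup_{\psi,\phi}\E\big[2^{L/(d-3)}\mid\psi,\phi\big]=\infty .
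\]
\end{theorem}

\begin{IEEEproof}
Put $\gamma:=\frac1{m-2}$, and suppose that the supremum is a finite number $S$. Write $\E_*$ for the expectation when $(\psi,\phi)\sim\mu\times\mu$, so that $\E_*2^{\gamma L}\leq S$. For each $\omega$, Kraft's inequality gives $\sum_\tau2^{-|\tau|}\leq1$. By the Cauchy--Schwarz inequality over $(\omega,\tau)$, we have for every $t\leq\infty$
\begin{equation}\label{eq:kraft}
\E_\omega\sum_{|\tau|\leq t}\sqrt{p_{\omega,\tau}}
\leq\Big(\E_\omega\sum_{|\tau|\leq t}2^{|\tau|}p_{\omega,\tau}\Big)^{1/2}
=\big(\E_*[2^L\mathbf{1}\{L\leq t\}]\big)^{1/2}.
\end{equation}

\emph{Case 1:} $m=3$. Here $\gamma=1$, and Eq.~\eqref{eq:kraft} gives $\E_\omega\sum_\tau\sqrt{p_{\omega,\tau}}\leq\sqrt S$. By Lemma~\ref{lem:rect}, the ratio $G_{\omega,\tau}(u)/u$ is at most $C\sqrt{p_{\omega,\tau}}$ and tends to zero. By dominated convergence, the right side of Eq.~\eqref{eq:sum} is $o(u)$. This is a contradiction.

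\emph{Case 2:} $m\geq4$. Here $\gamma<1$. For small $u>0$, define $t$ by
\[
S\,2^{-\gamma t}=\kappa u/2 .
\]
By Markov's inequality, the transcripts longer than $t$ contribute at most $\kappa u/2$ to Eq.~\eqref{eq:sum}. Applying Lemma~\ref{lem:rect} and Eq.~\eqref{eq:kraft} to the remaining transcripts, we get
\begin{equation}\label{eq:short}
\frac{\kappa u}2\leq C\,u^{(m-1)/2}\big(\E_*[2^L\mathbf{1}\{L\leq t\}]\big)^{1/2}.
\end{equation}
As $u\to0$ we have $t\to\infty$, and dominated convergence gives
\[
2^{-(1-\gamma)t}\,\E_*[2^L\mathbf{1}\{L\leq t\}]
=\E_*\big[2^{\gamma L}\,2^{(1-\gamma)(L-t)}\mathbf{1}\{L\leq t\}\big]\longrightarrow0 .
\]
Since $(1-\gamma)/\gamma=m-3$, we have $2^{(1-\gamma)t}=(2S/\kappa u)^{m-3}$. The right side of Eq.~\eqref{eq:short} is therefore $o\big(u^{(m-1)/2}u^{-(m-3)/2}\big)=o(u)$. This is again a contradiction.
\end{IEEEproof}

A uniform tail exponent larger than $\frac1{d-3}$ would make the supremum finite. This completes the proof of Theorem~\ref{thm:gen}.

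\section{Conclusion and Discussion}\label{sec:concl}

For every $d\geq4$, we have determined how fast the probability of a long message can decay in an exact classical simulation of a $d$-level system. The exponent is $\frac1{d-2}$ for oblivious protocols and $\frac1{d-3}$ in general, and the critical R\'enyi order of hidden-variable models is $1+\frac1{d-3}$. The difference between the two exponents comes from one step. A layer of probability $w_k$ costs $l_k$ messages when the shared randomness selects it, but only about $w_kl_k$ messages when rejection sampling selects it.

Two questions about approximate simulation remain. First, the coefficient of $\log\frac1\epsilon$ in Corollary~\ref{cor:approx} is located only between $d-4$ and $d-3$. Second, Proposition~\ref{prop:key} uses exact zeros, so our lower bound does not cover protocols that give a small probability to forbidden outcomes. A robust form of that proposition would be needed for them.

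\appendices

\section{Proof of Theorem~\ref{thm:renyi}}\label{app:renyi}

Let $\alpha_d:=\frac{d-2}{d-3}=\frac{m-1}{m-2}$. By monotonicity in the order, it suffices to give a model with $I_\alpha<\infty$ for $1<\alpha<\alpha_d$, and to show that every model has $I_{\alpha_d}=\infty$.

\emph{Achievability.} Take $\lambda=(\omega,x)$ in the oblivious scheme, so that $P_\psi=\sum_kw_kP^{(k)}_\psi$. Let
\[
Q:=\sum_kq_kQ_k,\qquad q_k:=\frac1{(k+1)(k+2)} .
\]
The layers are disjoint. By Eq.~\eqref{eq:dom}, the density $\rho$ of $P_\psi$ with respect to $Q$ is at most $w_kl_k/q_k$ on layer $k$. Hence, uniformly in $\psi$,
\[
\int\rho^\alpha\,dQ=\int\rho^{\alpha-1}dP_\psi\leq\sum_k4^{-k}\big(C(k+2)^2\,4^{k(m-2)}\big)^{\alpha-1}.
\]
The series converges when $(m-2)(\alpha-1)<1$, that is, when $\alpha<\alpha_d$.

\emph{Converse.} Let $\alpha=\alpha_d$, and suppose that some model has $I_\alpha<\infty$. Then there is $Q$ such that the $P_\psi$ have jointly measurable densities $\rho_\lambda(\psi)$ with $\iint\rho^\alpha\,d\mu\,dQ<\infty$. Let $g_\lambda(\phi)\in[0,1]$ be the response probability of the effect $|\phi\rangle\langle\phi|$ in $\mathsf{M}_\phi$. Exactness gives
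\begin{equation}\label{eq:hv}
u=\int\langle A_u\rho_\lambda,g_\lambda\rangle\,dQ(\lambda).
\end{equation}
In particular, $\langle A_0\rho_\lambda,g_\lambda\rangle=0$ for $Q$-almost every $\lambda$.

If $m=3$, then $\alpha=2$ and $\|\rho_\lambda\|_2$ is $Q$-integrable. Proposition~\ref{prop:key} and dominated convergence show that the right side of Eq.~\eqref{eq:hv} is $o(u)$, a contradiction.

If $m\geq4$, then $\alpha<2$. Split $\rho$ at the level $R:=u^{2-m}$. The part $\rho_\lambda\mathbf{1}\{\rho_\lambda\leq R\}$ satisfies the hypothesis of Proposition~\ref{prop:key}, being nonnegative, bounded and at most $\rho_\lambda$. For the other part we use $g_\lambda\leq1$. With Jensen's inequality, this gives
\[
u\leq Cu^{(m-1)/2}\Big(\iint\rho^2\,\mathbf{1}\{\rho\leq R\}\,d\mu\,dQ\Big)^{1/2}+\iint\rho\,\mathbf{1}\{\rho>R\}\,d\mu\,dQ .
\]
Since $\rho^\alpha$ is integrable, dominated convergence shows that the first double integral is $o(R^{2-\alpha})=o(u^{3-m})$, and that the second is $o(R^{1-\alpha})=o(u)$. The right side is therefore $o(u)$, a contradiction.

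\section{Proof of Proposition~\ref{prop:key}}\label{app:prop}

The idea is that $A_0$ is smoothing of order $m-1$. Positivity then forces the low-order terms in the expansion of $\langle A_uf,g\rangle$ at $u=0$ to vanish.

Let $h:=A_0f\geq0$. We have
\[
\binom{j+m-1}{j}\geq\frac{(j+1)^{m-1}}{(m-1)!},\qquad1+\sigma_j\leq m(j+1)^2 .
\]
Hence Eq.~\eqref{eq:eig} gives
\begin{equation}\label{eq:smooth}
(1+\sigma_j)^{(m-1)/2}\|\Pi_jh\|_2\leq C\|\Pi_jf\|_2,\qquad A_uf=\sum_jy_j(u)\,\Pi_jh .
\end{equation}
By the first relation, $h$ belongs to the Sobolev space $H^{m-1}(\PP)$.

Since $h,g\geq0$ and $\langle h,g\rangle=0$, we have $h=0$ almost everywhere on $\{g>0\}$. Let $J:=\lfloor(m-1)/2\rfloor$. For $k\leq J$, the operator $\Delta^k$ has order at most $m-1$. By Lemma~\ref{lem:zero}, $\Delta^kh=0$ almost everywhere on $\{g>0\}$. Consequently,
\begin{equation}\label{eq:vanish}
\sum_j(-\sigma_j)^k\langle\Pi_jh,g\rangle=\langle\Delta^kh,g\rangle=0,\qquad k=0,1,\dots,J .
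\end{equation}

We now insert the expansion of Lemma~\ref{lem:taylor} into the second relation of Eq.~\eqref{eq:smooth}. Its polynomial part drops out by Eq.~\eqref{eq:vanish}, which leaves
\begin{equation}\label{eq:rem}
\langle A_uf,g\rangle=\sum_j\varepsilon_j(u)\,\langle\Pi_jh,\Pi_jg\rangle .
\end{equation}
Because $J\leq\frac{m-1}2<J+1$, Lemma~\ref{lem:taylor} gives $|\varepsilon_j(u)|\leq2(2\sigma_ju)^{(m-1)/2}$. By Eq.~\eqref{eq:smooth}, the $j$-th term of Eq.~\eqref{eq:rem} is then at most
\[
C\,u^{(m-1)/2}\|\Pi_jf\|_2\|\Pi_jg\|_2
\]
in absolute value. Summing over $j$ with the Cauchy--Schwarz inequality proves Eq.~\eqref{eq:key}.

For fixed $j$, the $j$-th term is $O(u^{J+1})=o(u^{(m-1)/2})$. Dominated convergence over $j$ proves the second claim.

\section{Proofs of Corollary~\ref{cor:bell} and Corollary~\ref{cor:approx}}\label{app:cor}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:bell}]
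Let $|\Psi\rangle=\sum_{i=1}^d\sqrt{s_i}\,|i\rangle|i\rangle$ with all $s_i>0$.

For achievability, Alice refines her measurement into rank-one effects and samples her outcome. Bob's conditional state is then a pure state in the $d$-dimensional support of his marginal. They apply the protocol of Theorem~\ref{thm:ob} or Theorem~\ref{thm:gen} to this state and to the compression of Bob's measurement to that support.

For the converse, let $\kappa:=\min_is_i$. For each $\psi$ there is a unit vector $\chi$ with
\[
(\langle\chi|\otimes I)|\Psi\rangle=\sqrt{q(\psi)}\,|\psi\rangle,\qquad q(\psi)\geq\kappa .
\]
Run a simulation of $\Psi$ with the measurements $\mathsf{M}_\chi$ and $\mathsf{M}_\phi$. If Alice obtains the outcome $\chi$, she accepts with probability $\kappa/q(\psi)$, and otherwise she rejects. The event that she accepts and Bob obtains $\phi$ satisfies Eq.~\eqref{eq:kappa}. Theorems~\ref{thm:ob-conv} and~\ref{thm:gen-conv} now apply.
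\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:approx}]
For the upper bound, run Algorithm~\ref{alg} and let $k_0:=\lceil\frac12\log\frac1\epsilon\rceil$. If $K<k_0$, proceed as before. Otherwise Alice sends a flag and $\psi_0$, and Bob outputs $b_0$. This happens with probability $4^{-k_0}\leq\epsilon$, which bounds the total variation error. The protocol is zero-preserving, because
\[
\langle\psi|M_{b_0}|\psi\rangle\geq d^{-2}-\delta>0 .
\]
The number of possible messages is at most $C\sum_{k<k_0}4^{k(m-2)}\leq C\epsilon^{-(d-3)}$.

For the lower bound, consider a zero-preserving protocol that uses at most $c$ bits. It has at most $2^c$ transcripts for each $\omega$, and Lemma~\ref{lem:rect} applies to it. Taking $u=2\epsilon\leq\frac1{2m}$, we get
\[
\epsilon=u-\epsilon\leq\E_\omega\sum_\tau G_{\omega,\tau}(u)\leq C\,\epsilon^{(m-1)/2}\,2^{c/2}.
\]
Hence $c\geq(m-3)\log\frac1\epsilon-C$.
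\end{IEEEproof}

\section{Miscellaneous Lemmas}\label{app:misc}

The first lemma is a standard property of Sobolev functions. Recall that, for an integer $s\geq1$, the condition $\sum_j(1+\sigma_j)^s\|\Pi_jh\|_2^2<\infty$ is equivalent to $h\in H^s(\PP)$. The latter means that all weak derivatives of $h$ of order at most $s$ are locally square integrable in charts.

\begin{lemma}\label{lem:zero}
If $h\in H^s(\PP)$ is real-valued, then in every chart all derivatives of $h$ of order at most $s$ vanish almost everywhere on $\{h=0\}$.
\end{lemma}

\begin{IEEEproof}
By~\cite[Lemma 7.7]{GT}, the gradient of a weakly differentiable function vanishes almost everywhere on any set where the function is constant. Apply this to $h$, then to its first derivatives, and so on.
\end{IEEEproof}

The second lemma expands $y_j$ near $u=0$, uniformly in $j$.

\begin{lemma}\label{lem:taylor}
Let $J\geq0$ be an integer. There are functions $b_0,\dots,b_J$, independent of $j$, such that for all $j$ and $0\leq u\leq\frac1{2m}$,
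\[
y_j(u)=\sum_{k=0}^J(-\sigma_j)^kb_k(u)+\varepsilon_j(u),\qquad
|\varepsilon_j(u)|\leq\min\big\{(2\sigma_ju)^{J+1},\ 2(2\sigma_ju)^J\big\}.
\]
\end{lemma}

\begin{IEEEproof}
We first show that $|y_j|\leq1$ on $[0,\frac1{2m}]$, by Sonine's argument~\cite[Section 7.31]{Szego}. This is clear for $j=0$. For $j\geq1$, put $p(u):=u(1-u)^m$ and $w(u):=(1-u)^{m-1}$, and let
\[
V:=y_j^2+\frac{p\,(y_j')^2}{\sigma_jw}.
\]
Eq.~\eqref{eq:ode} gives
\[
V'=-\frac{(y_j')^2\,(pw)'}{\sigma_jw^2}.
\]
The function $pw=u(1-u)^{2m-1}$ is increasing on $[0,\frac1{2m}]$. Hence $y_j^2\leq V\leq V(0)=1$ on this interval.

Next, define the integral operator
\[
(\mathcal{I}\chi)(u):=\int_0^u\frac{1}{p(v)}\int_0^vw(s)\chi(s)\,ds\,dv .
\]
Since $(1-u)^m\geq\frac12$ for $u\leq\frac1{2m}$, we have $|(\mathcal{I}\chi)(u)|\leq2u\sup_{[0,u]}|\chi|$. Integrating Eq.~\eqref{eq:ode} twice gives $y_j=1-\sigma_j\mathcal{I}y_j$. Iterating this identity gives the stated expansion, with $b_k:=\mathcal{I}^k1$ and
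\[
\varepsilon_j=(-\sigma_j)^{J+1}\mathcal{I}^{J+1}y_j=(-\sigma_j)^J\mathcal{I}^J(y_j-1).
\]
The two expressions, together with $|y_j|\leq1$, give the two bounds.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{TB} B.~F. Toner and D.~Bacon, ``Communication cost of simulating Bell correlations,'' \emph{Phys. Rev. Lett.}, vol.~91, p.~187904, 2003.

\bibitem{RTQ} M.~J. Renner, A.~Tavakoli, and M.~T. Quintino, ``Classical cost of transmitting a qubit,'' \emph{Phys. Rev. Lett.}, vol.~130, p.~120801, 2023.

\bibitem{BCT} G.~Brassard, R.~Cleve, and A.~Tapp, ``Cost of exactly simulating quantum entanglement with classical communication,'' \emph{Phys. Rev. Lett.}, vol.~83, pp.~1874--1877, 1999.

\bibitem{Steiner} M.~Steiner, ``Towards quantifying non-local information transfer: finite-bit non-locality,'' \emph{Phys. Lett. A}, vol.~270, pp.~239--244, 2000.

\bibitem{CGM} N.~J. Cerf, N.~Gisin, and S.~Massar, ``Classical teleportation of a quantum bit,'' \emph{Phys. Rev. Lett.}, vol.~84, pp.~2521--2524, 2000.

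\bibitem{MBCC} S.~Massar, D.~Bacon, N.~J. Cerf, and R.~Cleve, ``Classical simulation of quantum entanglement without local hidden variables,'' \emph{Phys. Rev. A}, vol.~63, p.~052305, 2001.

\bibitem{Montina} A.~Montina, ``Epistemic view of quantum states and communication complexity of quantum channels,'' \emph{Phys. Rev. Lett.}, vol.~109, p.~110501, 2012.

\bibitem{GSV} C.~de Gois, T.~S.~R. Santos, and C.~Vieira, ``Quantum communication and Bell nonlocality require infinite classical communication to simulate,'' \emph{arXiv:2609.04182}, 2026.

\bibitem{CSB} R.~Castellano, P.~Sekatski, and N.~Brunner, ``The cost of classically simulating quantum communication is as high as it could be,'' \emph{arXiv:2610.19060}, 2026.

\bibitem{LLY} S.-B. Li, K.~Li, and L.~Yu, ``Large deviation analysis for the reverse Shannon theorem,'' arXiv preprint, Oct. 2024.

\bibitem{KR} B.~Klartag and O.~Regev, ``Quantum one-way communication can be exponentially stronger than classical communication,'' in \emph{Proc. 43rd ACM Symp. Theory Comput. (STOC)}, 2011, pp.~31--40.

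\bibitem{Ziv} J.~Ziv, ``On universal quantization,'' \emph{IEEE Trans. Inf. Theory}, vol.~31, no.~3, pp.~344--347, 1985.

\bibitem{Bloom} B.~H. Bloom, ``Space/time trade-offs in hash coding with allowable errors,'' \emph{Commun. ACM}, vol.~13, no.~7, pp.~422--426, 1970.

\bibitem{HJMR} P.~Harsha, R.~Jain, D.~McAllester, and J.~Radhakrishnan, ``The communication complexity of correlation,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~1, pp.~438--449, 2010.

\bibitem{Csiszar} I.~Csisz\'ar, ``Generalized cutoff rates and R\'enyi's information measures,'' \emph{IEEE Trans. Inf. Theory}, vol.~41, no.~1, pp.~26--34, 1995.

\bibitem{Helgason} S.~Helgason, \emph{Groups and Geometric Analysis}. Academic Press, 1984.

\bibitem{Grinberg} E.~L. Grinberg, ``Spherical harmonics and integral geometry on projective spaces,'' \emph{Trans. Amer. Math. Soc.}, vol.~279, no.~1, pp.~187--203, 1983.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd~ed. Springer, 1983.

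\bibitem{Szego} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th~ed. American Mathematical Society, 1975.

\end{thebibliography}

\end{document}
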